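\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{Failure of finite generation for invariants of weighted homogeneous forms}
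\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hilbert's finiteness theorem for the invariants of forms does not extend to weighted homogeneous forms. There are $66$ pairwise coprime weights such that, in every sufficiently divisible degree, the polynomials in the coefficients of a form that are invariant under all graded substitutions of Jacobian one do not form a finitely generated ring. The failure persists on an open cone of linearizations.

It follows that the classical construction of a compact moduli space as the Proj of the invariant ring breaks down for weighted hypersurfaces. This happens both for smooth canonically polarized hypersurfaces and for Calabi--Yau hypersurfaces in a Gorenstein weighted projective space. For the ring of all semi-invariants we give an explicit example in $13$ variables, and an example on a smooth toric variety of dimension $11$.
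\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S=\CC[X_1,\dots,X_N]$, and let $S_d$ be the space of forms of degree $d$. Hilbert proved that the ring $\CC[S_d]^{\SL_N}$ is finitely generated~\cite{Hil90}. Its Proj is the standard compactification of the moduli space of smooth hypersurfaces of degree $d\geq3$ in $\PP^{N-1}$, and one of the basic examples of \emph{geometric invariant theory} (GIT)~\cite{MFK94}.

Many varieties of interest are instead hypersurfaces in a \emph{weighted projective space}~\cite{Dol82}, or more generally in a toric variety, as in Batyrev's construction of mirror families~\cite{Bat94}. Suppose then that the variables have positive integer weights $w_1,\dots,w_N$. The group $\GL_N$ is replaced by the group $\Aut(S)$ of graded algebra automorphisms, and $\SL_N$ by the subgroup $\SAut(S)$ of automorphisms with Jacobian determinant $1$. The analogue of Hilbert's ring is
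\[
    I(S,d):=\CC[S_d]^{\SAut(S)}.
\]
As soon as a variable has the same weight as a non-linear monomial, $\Aut(S)$ is not reductive~\cite{Dem70,Cox95}, and Hilbert's proof does not apply.

This difficulty was met early in mirror symmetry~\cite{AGM93,CK99}, and it is one of the motivating examples for non-reductive GIT~\cite{DK07,Kir09,BDHK18,Bun24}. That theory proves finite generation for particular linearizations, under a hypothesis on unipotent stabilizers. To our knowledge, it has remained open whether the invariant rings of weighted forms are always finitely generated. We show that they are not.

\begin{theorem}\label{thm: main}
There exist pairwise coprime positive integers $w_1,\dots,w_{66}$ and an integer $d_0>0$ with the following property. If $S$ is the polynomial ring with these weights and $d$ is a positive multiple of $d_0$, then $I(S,d)$ is not finitely generated.
\end{theorem}

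We prove a stronger statement, in which both the number of variables and the linearization may vary. For $m,n\geq1$, let $S^{m,n}$ be the polynomial ring with one variable of each weight $w_1,\dots,w_{64}$, with $m$ variables of weight $w_{65}$, and with $n$ variables of weight $w_{66}$. The maximal reductive quotient of $\Aut(S^{m,n})$ is $\Gm^{64}\times\GL_m\times\GL_n$. The $64$ coordinates and the two determinants identify its character group with $\ZZ^{66}$, and the Jacobian corresponds to $(1,\dots,1)$.

\begin{theorem}\label{thm: characters}
The weights and $d_0$ in Theorem~\ref{thm: main} can be chosen so that the following holds for some open convex cone $\Sigma\subset\RR_{>0}^{66}$ containing $(1,\dots,1)$. For all $m,n\geq1$, all positive multiples $d$ of $d_0$, and all characters $\chi\in\Sigma\cap\ZZ^{66}$ of $\Aut(S^{m,n})$, the ring
\[
    \CC[S^{m,n}_d]^{\ker\chi}
\]
is not finitely generated.
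\end{theorem}

\subsection{Applications}

We state the consequences for moduli of hypersurfaces, and then give two smaller examples obtained by the same method.

\subsubsection{Moduli of smooth hypersurfaces}

Let $\PP=\PP(w_1,\dots,w_{66})$. Each character $\chi\in\Sigma$ determines an ample $\Aut(\PP)$-linearized line bundle $\cL_\chi$ on the linear system $|\cO_{\PP}(d)|$; see \S\ref{subsec: corollaries}.

\begin{corollary}\label{cor: smooth}
Let $d$ be a sufficiently large multiple of $d_0$. Then a general member of $|\cO_{\PP}(d)|$ is a smooth variety with ample canonical class, and for every $\chi\in\Sigma\cap\ZZ^{66}$ the ring
\[
    \bigoplus_{k\geq0}H^0\bigl(|\cO_{\PP}(d)|,\cL_\chi^{k}\bigr)^{\Aut(\PP)}
\]
is not finitely generated.
\end{corollary}

\subsubsection{Calabi--Yau hypersurfaces}

The automorphism group of a Fano variety acts canonically on anticanonical sections, so in this case the invariant ring involves no choice of linearization.

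\begin{corollary}\label{cor: CY}
There is a Gorenstein weighted projective space $X$, whose general anticanonical divisor is quasi-smooth, such that the ring of $\Aut(X)$-invariant polynomial functions on $H^0(X,-K_X)$ is not finitely generated.
\end{corollary}

\subsubsection{Semi-invariants}

One can also consider the ring spanned by the semi-invariants of all characters at once. For this larger ring, fewer variables suffice and no divisibility of the degree is needed.

\begin{theorem}\label{thm: semi-invariants}
The ring of semi-invariants of $\Aut(S)$ on $V$ is not finitely generated in each of the following cases.
\begin{enumerate}
    \item $S$ has the $13$ weights $20,\,21,\,340,\,341,\dots,348,\,358,\,359$, and $V=S_d$ with $d\geq130000$.
    \item $S$ is the Cox ring of a certain smooth projective toric variety $X$ of dimension $11$, and $V=H^0(X,\cL^n)$, where $\cL$ is any ample line bundle and $n\geq27$.
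\end{enumerate}
\end{theorem}

\subsection{Hilbert's fourteenth problem and non-reductive GIT}

Nagata found the first linear action whose invariant ring is not finitely generated~\cite{Nag59}. His construction was refined in~\cite{Muk04,CT06,Tot08}, among other works, and there is now an example for $\Ga^2$~\cite{Ga26}. In those examples the group and the representation are chosen for the purpose. Here both are determined by the weights and the degree. In particular, our unipotent group is normalized by the full diagonal torus, whereas Nagata's group is a general linear subspace. Our only input from this circle of results is the nine-point case of Nagata's example, in the form proved by Mukai (Theorem~\ref{thm: Nagata}).

On the positive side, finite generation holds when the unipotent radical has dimension at most one~\cite{Wei32}, and in the situations covered by Grosshans's transfer principle~\cite{Gro97}. The closest earlier results are those of B\'erczi, Doran, Hawes and Kirwan~\cite{BDHK18}. They prove finite generation for suitably adapted linearizations under a condition of the form ``semistability coincides with stability'', and they apply this to automorphism groups of toric varieties. Bunnett~\cite{Bun24} uses this theory to construct moduli spaces of weighted hypersurfaces. Our results show that there is no unconditional finiteness theorem for these groups. They do not exclude compactifications obtained from other linearizations or by blowing up, and we do not claim that our numbers of variables are minimal.

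\subsection{Strategy of the proof}

Write the group as $L\ltimes U$, with $L$ reductive and $U$ unipotent. We restrict invariants to an affine subspace $F+N\subset S_d$ of dimension $18$. The form $F$ is fixed by a six-dimensional subgroup of $U$ that acts on $N$ as in Nagata's example, so all restrictions lie in Nagata's ring $R$.

The first step shows that every element of $R$ is the restriction of a $U$-invariant. The entries of the general matrix that defines Nagata's group appear among the coefficients of $F$, and the extension is given by an explicit formula. This is a version, with parameters, of the transfer principle~\cite{Gro97}. A'Campo-Neuen similarly enlarged a group action in order to linearize an example of Roberts~\cite{AN94}.

The second step passes from $U$ to $L\ltimes U$. We arrange that the $U$-invariant coefficients of $F$ give an $L$-stable point. Lifting the invariants of its finite stabilizer, we find that $R$ is integral over the image of the invariant ring, which therefore cannot be finitely generated.

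The difficulty is that $F$ must be stable for the Jacobian character while having a large unipotent stabilizer. We achieve this by pairing each variable $y_i$ that enters Nagata's action with a second variable $z_i$, which is translated by a binomial rather than a monomial.

\subsection{Structure of the paper}

In \S\ref{sec: preliminaries} we recall Nagata's ring and some facts on stable points. In \S\ref{sec: summands} we prove a criterion for failure of finite generation, Theorem~\ref{thm: criterion}. We construct the weights and prove Theorems~\ref{thm: main} and~\ref{thm: characters}, together with their corollaries, in \S\ref{sec: proofs}. Theorem~\ref{thm: semi-invariants} is proved in \S\ref{sec: semi}.

\subsection{Notation and Conventions}

We work over $\CC$. For a vector space $V$, we write $\CC[V]$ for the ring of polynomial functions on $V$. Reductive groups need not be connected, and all actions on algebras are rational.

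If a polynomial ring $S$ is graded by an abelian group, with finite-dimensional graded pieces, then $\Aut(S)$ denotes the algebraic group of automorphisms preserving each piece. A \emph{semi-invariant} of a group $G$ acting on $V$ is a function $f\in\CC[V]$ such that $f(gv)=\chi(g)f(v)$ for some character $\chi$. The \emph{ring of semi-invariants} is the span of these functions.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Nagata's ring}

\begin{definition}\label{def: Nagata}
Let $N=\CC^{18}$, with coordinates $\alpha_i,\beta_i$ for $1\leq i\leq9$. We let $t\in\Ga^9$ act on $N$ by
\[
    (\alpha_i,\beta_i)\longmapsto(\alpha_i,\beta_i+t_i\alpha_i).
\]
A complex $3\times9$ matrix $c=(c_{ji})$ is \emph{generic} if its entries are algebraically independent over $\QQ$. We set $K_c=\ker c\subset\Ga^9$ and $R_c=\CC[N]^{K_c}$.
\end{definition}

\begin{theorem}[{\cite{Muk04}}]\label{thm: Nagata}
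If $c$ is generic, then $R_c$ is not finitely generated.
\end{theorem}

\begin{remark}
The ring $R_c$ is the Cox ring of the blow-up of $\PP^2$ at the nine points given by the columns of $c$. For very general $c$ this surface contains infinitely many $(-1)$-curves, which is how the theorem is proved. The very general case implies the statement above: every very general set of matrices contains a generic one, and any two generic matrices are conjugate under a field automorphism of $\CC$.
\end{remark}

\begin{lemma}\label{lem: integral}
Let $B\subset R$ be $\CC$-subalgebras of a polynomial ring in finitely many variables, with $R$ integral over $B$. If $B$ is finitely generated, then so is $R$.
\end{lemma}
\begin{proof}
The fraction field of $R$ is a finitely generated field over $\CC$, and it is algebraic over the fraction field of $B$. It is therefore a finite extension of the latter. By finiteness of normalization, the integral closure of $B$ in this extension is a finite $B$-module. So is its submodule $R$.
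\end{proof}

\subsection{Stable points}

Let $W$ be a finite-dimensional representation of a reductive group $L$. A point $b\in W$ is \emph{stable} if its orbit is closed and its stabilizer is finite. We use two standard results.
\begin{itemize}
    \item The point $b$ is stable if there is no non-trivial one-parameter subgroup $\lambda$ of $L$ for which $\lim_{\tau\to0}\lambda(\tau)b$ exists, and conversely. This is the Hilbert--Mumford criterion~\cite[Theorem 2.1]{MFK94}.
    \item A non-singular form of degree at least $3$ in $m$ variables is stable for $\SL_m$~\cite[Proposition 4.2]{MFK94}. For $m=1$ this is trivial.
\end{itemize}
For a one-parameter subgroup $\lambda$ of $\GL_m$, define $\tr\lambda\in\ZZ$ by $\det\lambda(\tau)=\tau^{\tr\lambda}$.

\begin{lemma}\label{lem: Fermat}
Let $\GL_m$ act on the span of $u_1,\dots,u_m$, and let $f=u_1^k+\dots+u_m^k$ with $k\geq3$. If $\lambda$ is a non-trivial one-parameter subgroup of $\GL_m$ and $\lim_{\tau\to0}\lambda(\tau)f$ exists, then $\tr\lambda>0$.
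\end{lemma}
\begin{proof}
Suppose that $\tr\lambda\leq0$. Then $\lambda'(\tau)=\tau^{-\tr\lambda}\lambda(\tau^m)$ is a one-parameter subgroup of $\SL_m$, and $\lambda'(\tau)f=\tau^{-k\tr\lambda}\lambda(\tau^m)f$ has a limit. Since $f$ is stable, $\lambda'$ is trivial. Hence $\lambda(\tau)$ is the scalar $\tau^e$ for some $e\leq0$. The existence of the limit forces $e=0$, a contradiction.
\end{proof}

The next lemma combines the Reynolds operator with Noether's integrality argument for finite groups. The algebra $A$ is not assumed to be finitely generated.

\begin{lemma}\label{lem: stable integral}
Let $L$ act on a commutative $\CC$-algebra $A$, and let $\CC[W]\to A$ be an equivariant homomorphism. Let $b\in W$ be a stable point, with maximal ideal $\mathfrak{m}_b$. Then $A/\mathfrak{m}_bA$ is integral over the image of $A^L$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the stabilizer of $b$, and let $\mathfrak{a}\subset\CC[W]$ be the ideal of the closed orbit $Lb\simeq L/\Gamma$. Since $L$ is reductive, the map $A^L\to(A/\mathfrak{a}A)^L$ is surjective. Now $A/\mathfrak{a}A$ is an $L$-equivariant module over $\CC[L/\Gamma]$. Taking the fiber at $b$ is an equivalence between such modules and representations of $\Gamma$, so it identifies $(A/\mathfrak{a}A)^L$ with $(A/\mathfrak{m}_bA)^\Gamma$. Thus the image of $A^L$ is $(A/\mathfrak{m}_bA)^\Gamma$. Every $f\in A/\mathfrak{m}_bA$ is a root of the monic polynomial $\prod_{\gamma\in\Gamma}(Z-\gamma f)$, whose coefficients lie in this image.
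\end{proof}

\section{Nagata summands of representations}\label{sec: summands}

We enlarge $N$ to a representation of $\Ga^9$ whose definition involves no general parameters. The matrix $c$ will be recovered as a point of this representation.

\subsection{Definition of Nagata summands}

\begin{definition}\label{def: summand}
Let $M=\CC^{30}$, with coordinates given by a $3\times9$ matrix $\xi=(\xi_{ji})$ and a vector $\eta\in\CC^3$. We let $t\in\Ga^9$ act on $M$ by
\[
    (\xi,\eta)\longmapsto(\xi,\eta+\xi t).
\]
Let $V$ be a representation of a unipotent group $U$. A \emph{Nagata summand} of $V$ consists of a surjective homomorphism $\rho\colon U\to\Ga^9$ and a decomposition of $U$-modules
\[
    V=N\oplus M\oplus V',
\]
where $U$ acts on $N\oplus M$ through $\rho$.
\end{definition}

\begin{lemma}\label{lem: extension}
Let $c$ be generic. Every element of $R_c$ is obtained from an element of $\CC[N\oplus M]^{\Ga^9}$ by setting $(\xi,\eta)=(c,0)$.
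\end{lemma}
\begin{proof}
Let $k=\QQ(\xi)$, and let $R_\xi\subset k[\alpha,\beta]$ be the common kernel of the derivations $\sum_it_i\alpha_i\,\partial/\partial\beta_i$, for $t\in k^9$ with $\xi t=0$. Since $c$ is generic, $\xi\mapsto c$ defines a field embedding $k\to\CC$. Kernels commute with field extensions, so $R_c=R_\xi\otimes_k\CC$. After clearing denominators, we see that $R_c$ is spanned over $\CC$ by the polynomials $f(c;\alpha,\beta)$ with $f\in R_\xi\cap\QQ[\xi,\alpha,\beta]$. It is enough to extend these.

Write $t\alpha=(t_i\alpha_i)_i$. For every vector $t$ with entries in a $k$-algebra and with $\xi t=0$, we have
\begin{equation}\label{eq: invariance}
    f(\xi;\alpha,\beta+t\alpha)=f(\xi;\alpha,\beta).
\end{equation}
Let $\Delta$ be the determinant of the first three columns of $\xi$. Choose a $9\times3$ matrix $\sigma$ over $\QQ[\xi,\Delta^{-1}]$ with $\xi\sigma=1$, and set
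\[
    \widetilde f=\Delta^e\,f\bigl(\xi;\alpha,\beta-(\sigma\eta)\alpha\bigr),
\]
where $e$ is large enough that $\widetilde f$ is a polynomial. The action of $t\in\Ga^9$ adds $(t-\sigma\xi t)\alpha$ to the last argument. Since $\xi(t-\sigma\xi t)=0$, equation~\eqref{eq: invariance} shows that $\widetilde f$ is invariant. At $(\xi,\eta)=(c,0)$ it becomes $\Delta(c)^ef(c;\alpha,\beta)$, and $\Delta(c)\neq0$.
\end{proof}

\subsection{A criterion for failure of finite generation}

\begin{theorem}\label{thm: criterion}
Let $G=L\ltimes U$, with $L$ reductive and $U$ unipotent. Let $V$ be a finite-dimensional representation of $G$ which has a Nagata summand as a $U$-module.
\begin{enumerate}
    \item The ring $\CC[V]^U$ is not finitely generated.
    \item Suppose that there are a generic matrix $c$, a vector $F\in V$, and an $L$-equivariant, $U$-invariant linear map $\pi\colon V\to W$ such that:
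    \begin{enumerate}
        \item the component of $F$ in $N$ is zero, and its component in $M$ is $(c,0)$;
        \item every element of $K_c$ is the image under $\rho$ of an element of $U$ fixing $F$;
        \item $\pi(N)=0$, and $\pi(F)$ is stable for $L$.
    \end{enumerate}
    Then $\CC[V]^G$ is not finitely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $A=\CC[V]^U$. For a vector $F$ satisfying (a) and (b), consider the homomorphism
\[
    \res\colon A\longrightarrow\CC[N],\qquad \res(f)(\nu)=f(F+\nu).
\]
By (b), its image is contained in $R_c$. The projection $V\to N\oplus M$ is $U$-equivariant, so the functions given by Lemma~\ref{lem: extension} pull back to elements of $A$. By (a), the image of $\res$ is therefore equal to $R_c$.

For (1), take the vector $F$ that satisfies (a) and has zero component in $V'$. It also satisfies (b). Thus $A$ surjects onto $R_c$, and Theorem~\ref{thm: Nagata} applies.

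For (2), the map $\pi$ induces an $L$-equivariant homomorphism $\CC[W]\to A$. Set $b=\pi(F)$. Since $\pi$ is constant on $F+N$, the map $\res$ factors through a surjection $A/\mathfrak{m}_bA\to R_c$. By Lemma~\ref{lem: stable integral}, the ring $R_c$ is integral over $\res(A^L)$. If $A^L=\CC[V]^G$ were finitely generated, then so would be $R_c$ by Lemma~\ref{lem: integral}. This contradicts Theorem~\ref{thm: Nagata}.
\end{proof}

\begin{remark}
The decomposition $V=N\oplus M\oplus V'$ is not required to be preserved by $L$. This is what allows repeated weights in Theorem~\ref{thm: characters}.
\end{remark}

\section{Proofs of the main results}\label{sec: proofs}

We first construct the weights. We then prove Theorem~\ref{thm: characters} and deduce the remaining statements from it.

\subsection{Choice of the weights}\label{subsec: weights}

Our $66$ variables are $u$, $v$, and the $64$ \emph{main variables}
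\[
    s,\qquad a_i,\ b_i,\ p_i,\ q_i,\ r_i,\ y_i,\ z_i\qquad(1\leq i\leq9).
\]
We begin with a multigrading. Let $\Lambda$ be the free abelian group with basis $\deg s$, $\deg u$, $\deg v$, and $\deg a_i$, $\deg b_i$, $\deg r_i$, $\delta_i$ for $1\leq i\leq9$. Set
\[
    \deg p_i=\deg r_i+\delta_i,\quad \deg q_i=\deg r_i-\delta_i,\quad
    \deg y_i=\deg(sa_ib_i),\quad \deg z_i=\deg(sr_i^2).
\]
Consider a monomial in which each variable $X$ has exponent $e_X$. In the basis above, the coordinates of its degree are
\begin{equation}\label{eq: coordinates}
\begin{gathered}
    e_s+\sum_i(e_{y_i}+e_{z_i}),\qquad e_u,\qquad e_v,\\
    e_{a_i}+e_{y_i},\qquad e_{b_i}+e_{y_i},\qquad e_{p_i}+e_{q_i}+e_{r_i}+2e_{z_i},\qquad e_{p_i}-e_{q_i}.
\end{gathered}
\end{equation}
It follows that the grading has the following property.
\begin{itemize}
    \item[$(*)$] The monomials with the same degree as $y_i$ are $y_i$ and $sa_ib_i$. Those with the same degree as $z_i$ are $z_i$, $sp_iq_i$ and $sr_i^2$. Each of the other variables is the only monomial of its degree.
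\end{itemize}

\begin{lemma}\label{lem: weights}
There is a homomorphism $w\colon\Lambda\to\ZZ$ that gives the $66$ variables positive, pairwise coprime weights, and such that the resulting $\ZZ$-grading satisfies $(*)$.
\end{lemma}
\begin{proof}
For a linear function $e$ on $\Lambda$ and a $\Lambda$-homogeneous polynomial $P$, write $e(P)=e(\deg P)$. There is a linear function $e_0$ that is equal to $3$ on all $y_i$ and $z_i$, and to $1$ on the other variables. Let $\Omega$ be the set of $e\in\operatorname{Hom}(\Lambda,\RR)$ such that:
\begin{enumerate}
    \item[(i)] for some $\kappa>0$, we have $0.9\,\kappa\,e_0(X)<e(X)<1.1\,\kappa\,e_0(X)$ for every variable $X$;
    \item[(ii)] $e$ is injective on the finite set of $\Lambda$-degrees of monomials $P$ with $e_0(P)\leq3$.
\end{enumerate}
The set $\Omega$ is non-empty, open, and stable under positive scaling. Every $e\in\Omega$ defines a grading that satisfies $(*)$. Indeed, by (i) a variable has weight less than $3.3\kappa$, while a monomial $P$ with $e_0(P)\geq4$ has weight greater than $3.6\kappa$. By (ii), a monomial with the same weight as a variable must then have the same $\Lambda$-degree.

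Choose an integral point $e\in\Omega$. Its values on the variables are positive and distinct. There is a homomorphism $\ell\colon\Lambda\to\ZZ$ with $\ell(s)=1$ and with $\ell(X)=-1$ for every other variable $X$. Set
\[
    w=k!\,e+\ell,
\]
where $k\geq2\max_Xe(X)$ is so large that $w\in\Omega$. Suppose that a prime divides $w(X)$ and $w(Y)$ for two distinct variables $X$ and $Y$. Then it divides
\[
    e(Y)w(X)-e(X)w(Y)=e(Y)\ell(X)-e(X)\ell(Y),
\]
which is a non-zero integer of absolute value at most $k$. Hence it divides $k!$, and so it divides $\ell(X)=\pm1$. This is impossible.
\end{proof}

Fix such a $w$, and number the weights so that $w_{65}=w(u)$ and $w_{66}=w(v)$. The ring $S=S^{m,n}$ is obtained by replacing $u$ with $u_1,\dots,u_m$ and $v$ with $v_1,\dots,v_n$. A graded endomorphism sends each variable to a form of the same weight, and it is invertible exactly when its linear part is. By $(*)$,
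\[
    \Aut(S)=L\ltimes U,\qquad L=\Gm^{64}\times\GL_m\times\GL_n,
\]
where $U\simeq\Ga^{27}$ consists of the substitutions
\begin{equation}\label{eq: U}
    y_i\longmapsto y_i+t_i\,sa_ib_i,\qquad z_i\longmapsto z_i+s\,(t_i'\,p_iq_i+t_i''\,r_i^2),
\end{equation}
all other variables being fixed. Let $\rho\colon U\to\Ga^9$ be the projection to $(t_1,\dots,t_9)$.

\subsection{Proof of Theorem~\ref{thm: characters}}

Fix a generic matrix $c$. Set
\[
    A_i=p_iq_i+r_i^2,\qquad B_i=a_ib_i,\qquad B=B_1\cdots B_9,
\]
and define the $\Lambda$-homogeneous polynomials
\[
    G_i=y_iA_i-z_iB_i,\qquad H=\sum_{i=1}^9c_{1i}\,z_i\prod_{l\neq i}A_l.
\]
Choose $d_0$ divisible by all the weights, by all the $w(G_i)$ and by $w(H)$, and such that
\[
    d_0\geq w(sB)+3\,w(u)w(v).
\]
This choice does not depend on $m$ or $n$. Let $d$ be a positive multiple of $d_0$.

Since $w(u)$ and $w(v)$ are coprime, every integer that is at least $3w(u)w(v)$ is the weight of at least three monomials in $u_1$ and $v_1$. We may therefore choose non-constant monomials $P_1,\dots,P_9$ and distinct non-constant monomials $Q_1,Q_2,Q_3$ in $u_1,v_1$ such that all $y_iP_i$ and all $sBQ_j$ have weight $d$.

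\begin{lemma}\label{lem: summand}
The forms
\begin{equation}\label{eq: summand}
    \sum_{i=1}^9(\alpha_i\,y_i+\beta_i\,sB_i)P_i
    +\sum_{j=1}^3\Bigl(\sum_{i=1}^9\xi_{ji}\,y_i\frac{B}{B_i}+\eta_j\,sB\Bigr)Q_j
\end{equation}
constitute a Nagata summand $N\oplus M$ of $S_d$.
\end{lemma}
\begin{proof}
Let $S'\subset S$ be the subring generated by the main variables. The group $U$ preserves the $\Lambda$-grading of $S'$ and fixes all the $u_k$ and $v_k$. Hence $S_d$ is the direct sum of the $U$-submodules $S'_\mu P$, where $\mu\in\Lambda$, where $P$ is a monomial in the $u_k$ and $v_k$, and where $w(\mu)+w(P)=d$.

By~\eqref{eq: coordinates}, the piece of $S'$ of degree $\deg y_i$ has basis $y_i,sB_i$. The piece of degree $\deg(sB)$ has a basis formed by $sB$ and the nine monomials $y_iB/B_i$. So the forms~\eqref{eq: summand} fill twelve distinct summands $S'_\mu P$. The substitution~\eqref{eq: U} fixes $\alpha$ and $\xi$, adds $t_i\alpha_i$ to $\beta_i$, and adds $\sum_i\xi_{ji}t_i$ to $\eta_j$. This is the action of Definitions~\ref{def: Nagata} and~\ref{def: summand}.
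\end{proof}

We now define the form
\begin{equation}\label{eq: F}
    F=\sum_{j=1}^3\Bigl(\sum_{i=1}^9c_{ji}\,y_i\frac{B}{B_i}\Bigr)Q_j
    +\sum_{i=1}^9G_i^{\,d/w(G_i)}+H^{d/w(H)}+\sum_XX^{d/w(X)},
\end{equation}
where $X$ runs over all variables of $S$ other than the $y_i$ and $z_i$.

\begin{lemma}\label{lem: fixed}
The form $F$ satisfies conditions (a) and (b) of Theorem~\ref{thm: criterion}.
\end{lemma}
\begin{proof}
Every monomial in~\eqref{eq: summand} involves both a main variable and one of $u_1,v_1$. In~\eqref{eq: F}, only the first sum contains such monomials. This proves (a).

For $t\in K_c$, consider the element of $U$ with $t_i'=t_i''=t_i$. It acts by
\[
    y_i\longmapsto y_i+t_i\,sB_i,\qquad z_i\longmapsto z_i+t_i\,sA_i.
\]
It fixes each $G_i$, and it fixes the last sum in~\eqref{eq: F}. It adds $(ct)_1\,sA_1\cdots A_9$ to $H$, and it adds $\sum_j(ct)_j\,sBQ_j$ to the first sum. Both of these vanish because $ct=0$. This proves (b).
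\end{proof}

Let $W\subset S_d$ be the span of the following monomials of weight $d$: the power of $s$, the monomials in the main variables other than $s$, the monomials in $u_1,\dots,u_m$, and the monomials in $v_1,\dots,v_n$. Let $\pi\colon S_d\to W$ be the projection that kills all other monomials. It is $L$-equivariant, and it kills $N\oplus M$. It is also $U$-invariant: a substitution~\eqref{eq: U} changes a form only by monomials that are divisible both by $s$ and by another main variable.

Let $\mathcal{E}\subset\ZZ^{64}$ be the set of exponent vectors of the monomials
\[
    s,\quad a_i,\quad b_i,\quad p_i,\quad q_i,\quad r_i,\quad
    y_ip_iq_i,\quad y_ir_i^2,\quad z_ia_ib_i,\quad z_i\prod_{l\neq i}r_l^2
    \qquad(1\leq i\leq9).
\]
These vectors span $\RR^{64}$. Hence their linear combinations with all coefficients strictly positive form an open convex cone $\Sigma'\subset\RR_{>0}^{64}$. Set $\Sigma=\Sigma'\times\RR_{>0}^2$.

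\begin{lemma}\label{lem: cone}
The cone $\Sigma$ contains $(1,\dots,1)$.
\end{lemma}
\begin{proof}
Write $[P]$ for the exponent vector of a monomial $P$, and consider
\begin{multline*}
    [s]+\sum_{i=1}^9\Bigl(\tfrac34[y_ip_iq_i]+\tfrac14[y_ir_i^2]+\tfrac{63}{64}[z_ia_ib_i]
    +\tfrac1{64}\bigl[z_i\textstyle\prod_{l\neq i}r_l^2\bigr]\Bigr)\\
    +\sum_{i=1}^9\Bigl(\tfrac1{64}\bigl([a_i]+[b_i]\bigr)+\tfrac14\bigl([p_i]+[q_i]+[r_i]\bigr)\Bigr).
\end{multline*}
Its coordinate at $s$ is $1$. Its coordinates at $y_i,p_i,q_i$ are $\frac34+\frac14$, and those at $z_i,a_i,b_i$ are $\frac{63}{64}+\frac1{64}$. Its coordinate at $r_i$ is $\frac24+\frac{16}{64}+\frac14$. All of these equal $1$.
\end{proof}

\begin{lemma}\label{lem: stable}
Let $\chi\in\Sigma\cap\ZZ^{66}$, and set $L_\chi=L\cap\ker\chi$. Then $\pi(F)$ is stable for $L_\chi$.
\end{lemma}
\begin{proof}
The form $\pi(F)$ is obtained from~\eqref{eq: F} by deleting the first sum. We claim that for each $e\in\mathcal{E}$, some positive multiple of $e$ is the exponent vector of a monomial that occurs in $\pi(F)$.

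The powers of the $G_i$, of $H$, and of the main variables in~\eqref{eq: F} have pairwise distinct $\Lambda$-degrees, so there is no cancellation between them. The three monomials of $G_i$ have linearly independent exponent vectors, so their $k$-th powers occur in $G_i^k$. The $k$-th power of $z_i\prod_{l\neq i}r_l^2$ occurs in $H^k$ with coefficient $c_{1i}^k\neq0$, as one sees by setting all $p_l$, and all $z_l$ with $l\neq i$, equal to zero. This proves the claim.

Let $\lambda=(\lambda',\lambda_u,\lambda_v)$ be a one-parameter subgroup of $L_\chi$, with $\lambda'\in\ZZ^{64}$, such that $\lim_{\tau\to0}\lambda(\tau)\pi(F)$ exists. Writing $\chi=(\chi',\chi_u,\chi_v)$, we have
\begin{equation}\label{eq: weight zero}
    \langle\lambda',\chi'\rangle+\chi_u\tr\lambda_u+\chi_v\tr\lambda_v=0.
\end{equation}
By the claim, $\langle\lambda',e\rangle\geq0$ for all $e\in\mathcal{E}$. Since $\chi'\in\Sigma'$ and $\mathcal{E}$ spans $\RR^{64}$, the first term of~\eqref{eq: weight zero} is positive unless $\lambda'=0$. The forms in the $u_k$ alone are an $L$-stable direct summand of $W$, and the component of $\pi(F)$ in it is a Fermat form of degree $d/w(u)\geq3$. By Lemma~\ref{lem: Fermat}, the second term is positive unless $\lambda_u$ is trivial. The same holds for the third term and $\lambda_v$. Hence $\lambda$ is trivial, and the Hilbert--Mumford criterion applies.
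\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: characters}]
The cone $\Sigma$ contains $(1,\dots,1)$ by Lemma~\ref{lem: cone}. For $\chi\in\Sigma\cap\ZZ^{66}$ we have $\ker\chi=L_\chi\ltimes U$, and $L_\chi$ is reductive. Lemmas~\ref{lem: summand}, \ref{lem: fixed} and~\ref{lem: stable} verify the hypotheses of Theorem~\ref{thm: criterion}(2) for $V=S_d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main} and Corollaries~\ref{cor: smooth} and~\ref{cor: CY}}\label{subsec: corollaries}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The Jacobian determinant is trivial on $U$ and is the determinant on $L$, so it is the character $(1,\dots,1)$. Apply Theorem~\ref{thm: characters} with $m=n=1$. The weights are pairwise coprime by Lemma~\ref{lem: weights}.
\end{proof}

For the corollaries, recall that $\PP=\operatorname{Proj}S$ is \emph{well-formed} if the weights still have greatest common divisor $1$ after any one of them is removed. In that case $\Aut(\PP)=\Aut(S)/\Gm$, where $\Gm$ acts through the grading, and $-K_{\PP}=\cO_{\PP}(\sum_Xw(X))$; see~\cite{Dol82,Cox95}.

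For $\chi\in\Sigma\cap\ZZ^{66}$, the restriction of $\chi$ to this $\Gm$ is $\tau\mapsto\tau^{h}$ for some $h>0$. Twisting the natural linearization of $\cO(h)$ on $|\cO_{\PP}(d)|$ by $\chi^d$ makes $\Gm$ act trivially. We denote the resulting $\Aut(\PP)$-linearized line bundle by $\cL_\chi$. The invariant sections of $\cL_\chi^k$ are the semi-invariants of character $\chi^{dk}$.

\begin{proof}[Proof of Corollary~\ref{cor: smooth}]
Since the weights are pairwise coprime, $\PP$ is well-formed, and $\Gm$ acts freely on the affine cone away from the coordinate axes. The Fermat hypersurface of degree $d$ is quasi-smooth and avoids the coordinate points, so the same is true of a general member of $|\cO_{\PP}(d)|$. A general member is therefore smooth. By adjunction, its canonical class is ample once $d$ exceeds the sum of the weights.

The ring $\CC[S_d]^{\ker\chi}$ is the direct sum, over $k\geq0$, of the spaces of semi-invariants of character $\chi^k$. The ring in the statement is its $d$-th Veronese subring, over which it is integral. We conclude by Theorem~\ref{thm: characters} and Lemma~\ref{lem: integral}.
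\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: CY}]
Let $d$ be a large multiple of $d_0$. Since $w_{65}$ and $w_{66}$ are coprime, there are $m,n\geq2$ with
\[
    d=w_1+\dots+w_{64}+m\,w_{65}+n\,w_{66}.
\]
Set $S=S^{m,n}$ and $X=\operatorname{Proj}S$. Then $X$ is well-formed and $-K_X=\cO_X(d)$. Every weight divides $d$, so $X$ is Gorenstein and $|-K_X|$ contains the quasi-smooth Fermat hypersurface.

As a representation of $\Aut(S)$, the space $H^0(X,-K_X)$ is $S_d$ twisted by the inverse of the Jacobian character. The group $\SAut(S)$ surjects onto $\Aut(X)$, since the Jacobian is non-trivial on the grading torus $\Gm$. Hence the ring in the statement is $\CC[S_d]^{\SAut(S)}$, and Theorem~\ref{thm: characters} applies.
\end{proof}

\section{Semi-invariants in lower dimension}\label{sec: semi}

In this section we prove Theorem~\ref{thm: semi-invariants}. No stable point is needed, so it is enough to find a Nagata summand. Set
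\[
    \mathcal{P}=\{(17-j,j):0\leq j\leq8\}\cup\{(17,8),(17,9),(17,10)\}.
\]

\begin{lemma}\label{lem: two variables}
Let $S$ be a graded polynomial ring in variables $x,x',y_0,\dots,y_8$ and some further variables, and let $h$ be a monomial in the further variables, possibly $h=1$. Suppose that $\Aut(S)=T\ltimes U$, where $T$ is the diagonal torus and $U\simeq\Ga^9$ acts by
\[
    y_j\longmapsto y_j+t_j\,h\,x^{17-j}x'^{\,j}.
\]
Let $V$ be a graded piece of $S$. Suppose that for each $(e,e')\in\mathcal{P}$, the space $V$ contains a monomial $h\,x^ex'^{\,e'}P$, with $P$ a monomial in the further variables. Then the ring of semi-invariants of $\Aut(S)$ on $V$ is not finitely generated.
\end{lemma}
\begin{proof}
Characters are trivial on $U$, and $T$ acts diagonalizably on $\CC[V]^U$. So the ring of semi-invariants is $\CC[V]^U$.

Write $h_j=h\,x^{17-j}x'^{\,j}$. For a monomial $C\in V$ that does not involve the $y_j$, let $V_C$ be the span of the monomials that become $C$ under the substitution $y_j\mapsto h_j$. Then $V=\bigoplus_CV_C$ as a $U$-module.

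Take $C=h\,x^ex'^{\,e'}P$ as in the statement. Each $h_j$ is divisible by $x^9$, and $e\leq17$, so no product $h_jh_l$ divides $C$. Therefore $V_C$ has a basis formed by $C$ and the monomials $y_jC/h_j$ with $17-j\leq e$ and $j\leq e'$. For $(e,e')=(17-j,j)$ only the index $j$ occurs, and these nine summands form $N$. For the remaining three pairs all nine indices occur, and these three summands form $M$. We conclude by Theorem~\ref{thm: criterion}(1).
\end{proof}

\subsection{A weighted projective space of dimension twelve}

\begin{proof}[Proof of Theorem~\ref{thm: semi-invariants}(1)]
Give $x,x',y_j,u,v$ the weights $20,21,340+j,358,359$, respectively. For $0\leq j\leq19$, the equation $20e+21e'=340+j$ in non-negative integers forces $e'\equiv j\pmod{20}$ and $e'<20$. Hence $e'=j$ and $e=17-j$. In particular, there is no solution for $j=18$ or $j=19$. The eleven large weights differ from each other by less than $20$, so a monomial of weight at most $359$ that involves one of the corresponding variables equals that variable. It follows that $\Aut(S)$ is as in Lemma~\ref{lem: two variables}, with $h=1$.

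For $(e,e')\in\mathcal{P}$, the monomial $x^ex'^{\,e'}$ has weight at most $550$. Every integer that is at least $357\cdot358=127806$ is the weight of a monomial in $u$ and $v$. So the lemma applies to $S_d$ for all $d\geq130000$.
\end{proof}

\subsection{A smooth toric variety}

\begin{proof}[Proof of Theorem~\ref{thm: semi-invariants}(2)]
Let $Y$ be the blow-up of the toric del Pezzo surface of degree $6$ at its six torus-fixed points. Its twelve invariant curves have self-intersections $-3$ and $-1$, alternately. Choose two adjacent invariant curves $E$ and $E'$, with Cox coordinates $x$ and $x'$. Their intersection matrix is negative definite. Hence, for $e,e'\geq0$, the space $H^0(Y,eE+e'E')$ is spanned by $x^ex'^{\,e'}$. In particular, $H^0(Y,k(E-E'))=0$ for all $k\neq0$.

Set $D_j=(17-j)E+jE'$ for $0\leq j\leq8$. Let $X\to Y$ be the split $\PP^9$-bundle whose Cox ring is
\[
    S=\operatorname{Cox}(Y)[s,y_0,\dots,y_8],\qquad\deg s=(0,1),\quad\deg y_j=(D_j,1)\in\Pic(Y)\oplus\ZZ.
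\]
It is a smooth projective toric variety of dimension $11$. Each Cox coordinate of $Y$ spans its graded piece, because the invariant curves have negative self-intersection. The same is true of $s$, because $H^0(Y,-D_j)=0$. The piece of degree $(D_j,1)$ is
\[
    s\,H^0(Y,D_j)\oplus\bigoplus_ly_l\,H^0(Y,D_j-D_l)=\CC\,s\,x^{17-j}x'^{\,j}\oplus\CC\,y_j.
\]
So $\Aut(S)$ is as in Lemma~\ref{lem: two variables}, with $h=s$.

Let $\cL$ be ample, of class $(A,k)$. Restricting to a fiber shows that $k\geq1$. Restricting to the section $y_0=\dots=y_8=0$ shows that $A$ is ample on $Y$. The exponents of $x$ and $x'$ are lattice coordinates on the polygon of $A$, centered at the vertex that corresponds to $E\cap E'$. Since $Y$ is smooth and $A$ is ample, this polygon contains $(0,0)$, $(1,0)$ and $(0,1)$. Thus, whenever $e,e'\geq0$ and $e+e'\leq n$, the space $H^0(Y,nA)$ contains a monomial in which $x$ and $x'$ have exponents exactly $e$ and $e'$. Multiplying it by $s^{nk}$ gives a monomial in $H^0(X,\cL^n)$. Every pair in $\mathcal{P}$ has $e+e'\leq27$, so the lemma applies for $n\geq27$.
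\end{proof}

\end{document}
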